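\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ai}{\mathrm{Ai}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Discrete Hammersley's lines: the sharp error in the law of large numbers, for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two Bernoulli versions of Ulam's problem, and last-passage percolation with geometric weights, when each row and each column has an arbitrary parameter. We determine the error in the law of large numbers up to absolute constants, and we expand the distribution to all orders with a remainder that is uniform in the box and in the parameters.

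We also show that the distance to the Tracy--Widom law is bounded above and below by constant multiples of an explicit Lyapunov ratio. This gives a necessary and sufficient condition for Tracy--Widom fluctuations.
\end{abstract}

\section{Introduction}

Ulam's problem asks for the length of the longest increasing subsequence of a random permutation. Sepp\"al\"ainen \cite{Se1,Se2} found the first order asymptotics for two lattice versions of it, where Bernoulli points replace Hammersley's Poisson points. Basdevant, Enriquez, Gerin and Gou\'er\'e gave a common proof of these two laws of large numbers (\cite{BEGG}, Theorem 1). They add sources and sinks that make Hammersley's lines stationary, and show that the length is asymptotic to the smallest possible mean number of sources and sinks.

Our aim is to measure the accuracy of this recipe for every box and every density, even when the density depends on the row and the column. Fix $n,m\ge1$ and positive numbers $a_1,\dots,a_n$, $b_1,\dots,b_m$. Let $\xi(i,j)$, $i\le n$, $j\le m$, be independent weights, and let $L$ be the largest total weight of a chain of distinct sites, in one of three models.
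\begin{itemize}
\item {\bf Model 1.} All $a_ib_j<1$ and $\xi(i,j)\sim\mathrm{Ber}(a_ib_j)$. Chains increase strictly in $i$ and in $j$.
\item {\bf Model 2.} $\xi(i,j)\sim\mathrm{Ber}\big(a_ib_j/(1+a_ib_j)\big)$. Chains increase strictly in $i$ and weakly in $j$.
\item {\bf Model 3.} All $a_ib_j<1$ and $\PP(\xi(i,j)\ge k)=(a_ib_j)^k$ for $k=0,1,\dots$ Chains increase weakly in $i$ and in $j$.
\end{itemize}
Put $(\eta,\eta^\star)=(1,1)$, $(1,-1)$, $(-1,-1)$ respectively, and
$$
\alpha_i(z)=\frac{a_iz}{1+\eta a_iz},\qquad \alpha^\star_j(z)=\frac{b_j}{z+\eta^\star b_j},\qquad h(z)=\sum_i\alpha_i(z)+\sum_j\alpha_j^\star(z).
$$
Here $z$ ranges over the open interval $\mathcal I\subset(0,\infty)$ on which all denominators are positive. The terms of $h$ are the means of the sources and of the sinks. Sources are Bernoulli if $\eta=1$ and geometric on $\{0,1,\dots\}$ if $\eta=-1$, and $\eta^\star$ plays the same role for sinks. Set
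$$
\Phi=\inf_{\mathcal I}h.
$$
If the infimum is attained, it is attained at a single point $z_c$ (Lemma \ref{lem:h}), and we put
$$
h_j=(z\partial_z)^jh(z_c),\qquad \sigma=(h_2/2)^{1/3}>0,\qquad \kappa_j=\frac{2h_{j+2}}{(j+2)!\,h_2}.
$$
Otherwise we put $\sigma=0$. Throughout the paper, $c,C,\sigma_0$ are positive \emph{absolute} constants, with $\sigma_0\ge1$. They do not depend on the model, on $n,m$, or on the $a_i,b_j$.

\begin{theo}[Law of large numbers with its sharp error]\label{th:LLN}
For all parameters, $\E L\le\Phi$ and
\begin{equation}\label{eq:tail}
\PP\big(|L-\Phi|\ge t(1+\sigma)\big)\le Ce^{-ct},\qquad t\ge0.
\end{equation}
If $\sigma\ge\sigma_0$, then $c\sigma\le\Phi-\E L\le C\sigma$ and $c\sigma^2\le\Var L\le C\sigma^2$.
\end{theo}

Let $\chi$ have the GUE Tracy--Widom law, with distribution function $F$. For $J\ge1$ define the \emph{Lyapunov ratio}
$$
\delta_J=\sigma^{-2J}+\sum_{\text{geometric}}(\alpha/\sigma)^{2J+3},
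$$
where $\alpha$ runs over the means at $z_c$ of those sources and sinks that are geometric. We set $\delta_J=\infty$ if $\sigma=0$. In Model 1 the sum is empty, so $\delta_J=\sigma^{-2J}$ for all parameters.

\begin{theo}[Expansion to all orders]\label{th:exp}
Suppose $\sigma\ge1$. For $J\ge1$, $k\in\Z$ and $s=(k-\Phi)/\sigma$,
\begin{equation}\label{eq:exp}
\Big|\PP(L\le k)-F(s)-\sum_{j=1}^{J-1}\sigma^{-2j}E_j(s)\Big|\le C_J\,\delta_J\,e^{-c|s|},
\end{equation}
where $C_J$ depends only on $J$. Each $E_j$ is a finite linear combination of $F',F'',\dots$ whose coefficients are universal rational polynomials in $s,\kappa_1,\dots,\kappa_{2j}$. The first one is
$$
E_1=Bs^2F'-AF'',\qquad A=\frac1{12}+\frac{\kappa_2}5-\frac{\kappa_1^2}8,\qquad B=\frac{\kappa_1^2}4-\frac{\kappa_2}5 .
$$
Moreover, with absolute implied constants,
\begin{equation}\label{eq:mean}
\E L=\Phi+\sigma\,\E\chi+\frac12-\frac{B\,\E[\chi^2]}{\sigma}+O(\sigma\delta_2),\qquad \Var L=\sigma^2\big(\Var\chi+O(\delta_1)\big).
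\end{equation}
\end{theo}

For $J=1$ the rate cannot be improved for any choice of parameters, even by changing the centring and the scale.

\begin{theo}[Optimality]\label{th:opt}
If $\sigma\ge\sigma_0$, then
$$
c\,\delta_1\le\inf_{\rho>0,\ \mu\in\R}\ \sup_{k\in\Z}\big|\PP(L\le k)-F(\rho k+\mu)\big|\le C\delta_1 .
$$
Along an arbitrary sequence of parameters, some increasing affine normalization of $L$ converges in law to $\chi$ if and only if $\delta_1\to0$.
\end{theo}

Consider the setting of \cite{BEGG}, where all weights are $\mathrm{Ber}(p)$, and write $q=1-p$. In Model 1 with $p<\min\{n/m,m/n\}$ one finds
$$
\Phi=\frac{2\sqrt{pnm}-p(n+m)}{q},\qquad \sigma^3=\frac{\sqrt p\,(\sqrt n-\sqrt{pm})^2(\sqrt m-\sqrt{pn})^2}{q^3\sqrt{nm}} .
$$
In Model 2 with $p<n/(n+m)$ one finds
$$
\Phi=2\sqrt{nmpq}+(n-m)p,\qquad\sigma^3=\sqrt{\frac{pq}{nm}}\,(\sqrt{np}+\sqrt{mq})^2(\sqrt{nq}-\sqrt{mp})^2,
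$$
and $\delta_1$ is of order $\sigma^{-2}+m^{-2/3}$ when $\sigma\ge1$. For the other values of $p$ we have $\sigma=0$, and $\Phi$ equals $\min\{n,m\}$ in Model 1 and $n$ in Model 2. Theorem 1 of \cite{BEGG} thus follows from \eqref{eq:tail} and the Borel--Cantelli lemma.

Much is already known beyond the first order. For homogeneous weights and a fixed direction, Tracy--Widom limits go back to Johansson \cite{Jo1,Jo2} and Gravner, Tracy and Widom \cite{GTW1}; see \cite{PS} for Model 1. Dauvergne, Nica and Vir\'ag \cite{DNV} found, without a rate, all the homogeneous regimes with an Airy limit. The bounded fluctuations near the boundary of the region $\sigma=0$ are described in \cite{GTW1,Rah}. For inhomogeneous weights, Tracy--Widom limits have been proved when the parameters follow a prescribed law or profile \cite{GTW2,Em,BNS,BJS}, and exceptional parameters are known to produce other limits \cite{BBP,BP,Di}. Concentration bounds for general inhomogeneous exponential weights are given in \cite{EJS1}. Rates and expansions are known for some homogeneous growth models \cite{FF}, for the Poissonized Ulam problem \cite{BJ,Bo1}, and for unitary ensembles with a fixed potential \cite{LMZ}. The observation that the corrections are polynomial combinations of derivatives of $F$ is Bornemann's \cite{Bo1,Bo2}, and we claim no priority for it.

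To our knowledge, the absence of any hypothesis on $n,m,a_i,b_j$, the ratios $\delta_J$, and the lower bound and criterion of Theorem \ref{th:opt} are new. We do need the product form $a_ib_j$. Some of our constants come from compactness and are not explicit.

The main step of the proof is a M\"obius change of variable in which $h-\Phi$ is given by a positive measure (Section \ref{sec:sinks}). It provides one explicit pair of loops along which the integrand of the Borodin--Okounkov formula decays, whatever this measure is (Section \ref{sec:det}). The three theorems are proved in Sections \ref{sec:LLN}, \ref{sec:exp} and \ref{sec:opt}.

\section{Sinks and sources in an inhomogeneous box}\label{sec:sinks}

We have $h=z\partial_z\log G$, where
$$
G(z)=\prod_i(1+\eta a_iz)^{\eta}\prod_j(1+\eta^\star b_j/z)^{-\eta^\star}.
$$
Our first lemma is a version of a bound that comes from an identity of Rains \cite{Rai}; see also \cite{EJS2}.

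\begin{lem}[Exponential moments]\label{lem:mgf}
If $t>1$ and $z,tz\in\mathcal I$, then $\E[t^L]\le G(tz)/G(z)$. In particular $\E L\le\Phi$.
\end{lem}

\begin{proof}
Add independent sources of mean $\alpha_i(z)$ at $(i,0)$ and sinks of mean $\alpha_j^\star(z)$ at $(0,j)$. We use the local balance property (\cite{BEGG}, Lemmas 1 and 2, and \cite{RSSV}, Section 3.1, for Model 3). Suppose that the numbers of lines below and to the left of $(i,j)$ are independent, independent of $\xi(i,j)$, and distributed as the $i$-th source and the $j$-th sink. Then the numbers of lines above and to the right have the same joint law. The condition on the parameters in these references reads $(a_iz)(b_j/z)=a_ib_j$ here, so it holds at every site.

By induction on the sites, the number $\mathcal T$ of lines through the top side has the law of the sum of the sources. Let $\mathcal N$ be the sum of the sinks. The passage time with sources and sinks is $\mathcal N+\mathcal T$, so $L-\mathcal N\le\mathcal T$. Since $L$ and $\mathcal N$ are independent,
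$$
\E[t^L]\le\E[t^{\mathcal T}]/\E[t^{-\mathcal N}]=G(tz)/G(z).
$$
Jensen's inequality and $t\downarrow1$ give $\E L\le h(z)$.
\end{proof}

Replacing $(a_i,b_j)$ by $(za_i,b_j/z)$ does not change the model, so we may assume that a given critical point of $h$ is $1$. Write $\alpha_i,\alpha_j^\star$ for the means at this point, and $v_i=\alpha_i(1-\eta\alpha_i)$, $v_j^\star=\alpha_j^\star(1-\eta^\star\alpha_j^\star)$ for the variances. Choose $\theta\in(0,1)$ such that, with $\bt=1-\theta$,
$$
\beta_i:=\bt-\eta\alpha_i>0,\qquad\beta_j^\star:=\eta^\star\alpha_j^\star-\theta<0\qquad\text{for all }i,j.
$$
Any $\theta$ works in Model 3, and any small $\theta$ works in Model 2. In Model 1 a choice exists because $a_ib_j<1$ is equivalent to $\alpha_i+\alpha_j^\star<1$. Our change of variable is
\begin{equation}\label{eq:u}
u=\frac{z-1}{\theta+\bt z},\qquad z=\frac{1+\theta u}{1-\bt u}.
\end{equation}

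\begin{lem}[A positive measure]\label{lem:h}
The function $h$ has at most one critical point, which is then its minimum. In that case $\sigma^3=\sum_iv_i\beta_i+\sum_jv_j^\star|\beta_j^\star|$ and
\begin{equation}\label{eq:h}
h-\Phi=\sigma^3u^2\int\frac{\nu(d\beta)}{1-\beta u},
\end{equation}
where the probability measure $\nu$ gives mass $v_i\beta_i/\sigma^3$ to each $\beta_i$ and $v_j^\star|\beta_j^\star|/\sigma^3$ to each $\beta_j^\star$.
\end{lem}

\begin{proof}
Substitution gives $\alpha_i(z)=\alpha_i+v_i\frac u{1-\beta_iu}$ and $\alpha_j^\star(z)=\alpha_j^\star-v_j^\star\frac u{1-\beta_j^\star u}$. Write $\frac u{1-\beta u}=u+\frac{\beta u^2}{1-\beta u}$ and sum. At a critical point the linear terms cancel, and all remaining coefficients are positive. So every critical point is a strict local minimum, and the claims follow.
\end{proof}

\emph{Whenever $\sigma\ge1$ we assume $z_c=1$}, and we use the notation
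$$
Z=\frac{L-\Phi}\sigma,\qquad U=\sigma u,\qquad\eps=\max_{\beta\in\operatorname{supp}\nu}\frac{1+|\beta|}{\sigma},\qquad M_j=\int\Big(\frac{1+|\beta|}\sigma\Big)^j\nu(d\beta).
$$
A Bernoulli variable has $|\beta|\le1$. A geometric one has $\alpha\le|\beta|\le1+\alpha$ and $v=\alpha(1+\alpha)$, so $\sum_{\text{geometric}}\alpha^3\le\sigma^3$. Treating the geometric variables with $\alpha\ge1$ separately, we get
\begin{equation}\label{eq:M}
\sigma^{-1}\le\eps\le3,\qquad c_J\delta_J\le M_{2J}\le C_J\delta_J,\qquad \delta_J\ge c_J\eps^{2J+3},\qquad\delta_1\le2,\qquad\delta_2\le\eps^2\delta_1 .
\end{equation}
H\"older's inequality also gives $M_iM_j\le M_{i+j}\le\eps^jM_i$.

Let $S=\log(G(z)/G(1))-\Phi\log z$, viewed as a function of $U$. Then $dS=(h-\Phi)\,d\log z$, so
\begin{equation}\label{eq:S}
S(0)=0,\qquad S'(U)=\frac{U^2}{(1+\theta U/\sigma)(1-\bt U/\sigma)}\int\frac{\nu(d\beta)}{1-\beta U/\sigma}.
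\end{equation}
In particular $|S'(U)|\le2|U|^2$ for $|U|\le1/(2\eps)$. If $0\le t\le1/(4\eps)$, the point $z=e^{t/\sigma}$ has $0\le U\le 2t$ and belongs to $\mathcal I$. Lemma \ref{lem:mgf} therefore gives
\begin{equation}\label{eq:mgf}
\E[e^{tZ}]\le e^{6t^3},\qquad0\le t\le1/(4\eps).
\end{equation}

\section{A determinant on two loops}\label{sec:det}

By the RSK and dual RSK correspondences (\cite{St}, Chapter 7; \cite{Jo1,Jo2,GTW1}), $L$ has the law of the first row of a random partition $\lambda$. In Models 1, 2, 3 its weight $W(\lambda)$ is proportional to
$$
s_{\lambda'}(a)s_{\lambda'}(b),\qquad s_{\lambda'}(a)s_\lambda(b),\qquad s_\lambda(a)s_\lambda(b)
$$
respectively, where $s_\lambda$ is the Schur function and $\lambda'$ the conjugate partition. For Model 1, realize $\xi$ as the support of the weights of Model 3. The first column of the RSK shape is then the longest chain in $\xi$ that increases strictly in $i$ and decreases strictly in $j$. Reversing the order of the rows only permutes the $b_j$.

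The next lemma and its argument are due to Baslingker, Krishnapur and Madiman \cite{BKM} in the case of Model 3.

\begin{lem}[Log-concavity]\label{lem:lc}
The law of $L$ is log-concave on $\Z$. Consequently, if $\PP(L=k_0)\ge1/w$, then $\PP(|L-k_0|\ge tw)\le Ce^{-ct}$ for $t\ge0$.
\end{lem}

\begin{proof}
By \cite{LPP}, $s_{\lfloor(\lambda+\mu)/2\rfloor}s_{\lceil(\lambda+\mu)/2\rceil}-s_\lambda s_\mu$ is a nonnegative combination of Schur functions. The maps $s_\lambda\mapsto s_\lambda(a)$ and $s_\lambda\mapsto s_{\lambda'}(a)$ are ring homomorphisms, nonnegative on Schur functions. Hence
$$
W(\lambda)W(\mu)\le W(\lfloor(\lambda+\mu)/2\rfloor)\,W(\lceil(\lambda+\mu)/2\rceil).
$$
For nonnegative functions on $\Z^d$, this inequality passes to coordinate marginals (\cite{HKS}, Theorem 1.2). Apply this to partitions with at most $d$ rows and let $d\to\infty$.

Now put $j=\lceil2w\rceil$. We have $\PP(L=k_0+j)\le\frac12\PP(L=k_0)$, since otherwise $[k_0,k_0+j]$ would have mass greater than $1$. By log-concavity, $\PP(L=k+j)\le\frac12\PP(L=k)$ for all $k\ge k_0$. The left tail is treated in the same way.
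\end{proof}

In the rest of this section $\sigma\ge1$. Write $z=e^{x+\ii y}$ with $|y|\le\pi$, put $X=\sigma|x|$, and consider the curve
\begin{equation}\label{eq:curve}
|\theta+\bt z|=|z|^{\bt}.
\end{equation}

\begin{lem}[Two loops for all parameters]\label{lem:loops}
The curve \eqref{eq:curve} consists of two loops around the origin, lying in $\{\pm x\ge0\}$ and meeting at $z=1$. Their images $\Gamma_\pm$ in the $U$-plane are symmetric about $\R$ and have the following properties.
\begin{enumerate}
\item[(i)] On $\Gamma_\pm$ we have $\pm\re U\ge\frac12\min\{X,\sigma\}$. The loop $\Gamma_+$ surrounds $(0,\sigma/\bt]$ and $\Gamma_-$ surrounds $[-\sigma/\theta,0)$.
\item[(ii)] On the upper half of $\Gamma_\pm$, $dU/dX=\pm1+\ii+O(X/\sigma)$ for $0\le X\le c\sigma$. For every $t>0$, the part of $\Gamma_\pm$ where $X\le t$ has length at most $Cte^{t/\sigma}$.
\item[(iii)] On $\Gamma_\pm$ we have $\pm\re S\le-\frac1{48}X\min\{X,1/\eps\}^2$.
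\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{eq:curve} reads $4\sin^2(y/2)=\psi(x)$, where
$$
\psi(x)=\frac{(\theta+\bt e^x)^2-e^{2\bt x}}{\theta\bt e^x},\qquad
\psi'(x)=e^{(\bt-\theta)x}\Big(\bt\,\frac{e^{2\theta x}-1}\theta+\theta\,\frac{1-e^{-2\bt x}}{\bt}\Big).
$$
On each side of $0$, $\psi$ increases from $0$ to $\infty$ with $|x|$. This gives the two loops, and $|y|$ increases with $|x|$ along each.

Uniformly in $\theta$, $\psi'(x)=2x(1+O(x))$ for $|x|\le1$. Hence $d|y|/d|x|=1+O(x)$ for $|x|\le c$. By monotonicity, the part $|x|\le t$ has length at most $Ct$ in the variable $w=\log z$, for every $t>0$. Moreover $du/dw=z/(\theta+\bt z)^2$ equals $1+O(w)$ near $0$ and has modulus $e^{(\theta-\bt)x}\le e^{|x|}$ on the curve. This proves (ii).

On the curve, $|1-\bt u|=e^{-\bt x}\le1-\bt(1-e^{-x})$ and $|1+\theta u|=e^{\theta x}\le1-\theta(1-e^{x})$, by convexity. So $\pm\re u\ge1-e^{-|x|}$ when $\pm x\ge0$. Each loop meets $\R$ at $z=1$ and at one point $z<0$, and $z<0$ means $u\notin[-1/\theta,1/\bt]$. This proves (i).

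The $w$-derivative of $\log(\theta+\bt z)-\bt w$ is $\theta\bt u$. Thus $u\,dw$ is purely imaginary along the curve, and $u^2dw=-|u|^2d\bar w$. By \eqref{eq:h},
$$
d\re S=\sigma^3\re\Big(u\,dw\int\frac{u-\beta|u|^2}{|1-\beta u|^2}\,\nu(d\beta)\Big)=-\sigma^3\int\frac{\nu(d\beta)}{|1/u-\beta|^2}\;dx .
$$
By (i), $|1/u-\beta|\le2/|x|+2+|\beta|\le4\sigma/\min\{X,1/\eps\}$. Hence $\pm d\re S/dX\le-\frac1{16}\min\{X,1/\eps\}^2$, and integration gives (iii).
\end{proof}

Fix $k\in\Z$ and put $s=(k-\Phi)/\sigma$ and $\phi=z^{-k}G(z)/G(1)$. Then
\begin{equation}\label{eq:mod}
|\phi^{\pm1}|=e^{\pm\re S-sX}\qquad\text{on }\Gamma_\pm .
\end{equation}
Orient both loops upwards at $U=0$, and push each slightly away from $0$ into its own half-plane. Let $H_\pm$ be the operators on $L^2(0,\infty)$ with kernels
\begin{equation}\label{eq:H}
H_\pm(t,t')=\frac1{2\pi\ii}\int_{\Gamma_\pm}\phi(U)^{\pm1}e^{\mp(t+t')U}\,dU .
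\end{equation}
The rank-one kernel $e^{\mp(t+t')U}$ has trace norm $1/(2|\re U|)$. All our trace norm bounds on $H_\pm$ come from integrating this quantity.

\begin{lem}[Exact formula]\label{lem:det}
We have $\PP(L\le k)=\det(I-H_+H_-)$.
\end{lem}

\begin{proof}
The Borodin--Okounkov formula for Schur measures \cite{BO,Ok} states that $\PP(\lambda_1\le k)=\det(I-K_+K_-)$ on $\ell^2(\{0,1,\dots\})$, where
$$
K_+(i,j)=\oint\phi\,z^{-i-j-2}\frac{dz}{2\pi\ii},\qquad K_-(i,j)=\oint\phi^{-1}z^{i+j}\frac{dz}{2\pi\ii}.
$$
The contour surrounds $0$ and the points $-\eta^\star b_j$, but not the points $-\eta/a_i$. This holds when all $a_ib_j<1$. In Model 2 it extends to all positive parameters, because $K_+$ has finitely many nonzero entries and both sides are real-analytic.

In the variable $u$, the points $0,-\eta^\star b_j$ become $-1/\theta,1/\beta_j^\star<0$, and the points $\infty,-\eta/a_i$ become $1/\bt,1/\beta_i>0$. We may therefore use the circle $\re u=0$ as the contour. The poles of $\phi$ in $\{\re u>0\}$ lie in $(0,1/\bt]$, and those of $\phi^{-1}$ in $\{\re u<0\}$ lie in $[-1/\theta,0)$. By Lemma \ref{lem:loops}(i), the contour of $K_\pm$ can be moved to $\Gamma_\pm$.

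For $z$ on the first loop and $z'$ on the second, $|z|>1>|z'|$. Summing geometric series gives, with $z_{N+1}=z_1$,
$$
\tr(K_+K_-)^N=\int\prod_{i=1}^N\frac{\phi(z_i)}{\phi(z_i')}\,\frac{dz_i\,dz_i'}{(2\pi\ii)^2(z_i-z_i')(z_{i+1}-z_i')}.
$$
Each variable occurs in exactly two factors of the denominator, so the integral keeps its form under the M\"obius map $z\mapsto U$. As $(U-U')^{-1}=\int_0^\infty e^{-t(U-U')}dt$, it equals $\tr(H_+H_-)^N$. Equal traces of all powers give equal determinants.
\end{proof}

If $\phi$ is replaced by $e^{U^3/3-sU}$ and $\Gamma_\pm$ by $\pm1+\ii\R$, both kernels in \eqref{eq:H} become $\Ai(s+t+t')$. The product is then the Airy operator $K_\Ai$, and $F(s)=\det(I-K_\Ai)$. We shall use the following standard facts \cite{TW,BBD}. First, $0\le K_\Ai\le I$ and $\tr K_\Ai\ge c\,s_-^{3/2}$, where $s_-=\max\{-s,0\}$. Next, $F$ is analytic and strictly increasing. Finally, $\min\{F,1-F\}$ and every derivative of $F$ are $O(e^{-c|s|^{3/2}})$, and
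\begin{equation}\label{eq:TWtail}
1-F(s)\sim\frac{e^{-\frac43s^{3/2}}}{16\pi s^{3/2}},\qquad s\to+\infty .
\end{equation}

\section{Law of large numbers for all parameters}\label{sec:LLN}

We begin with the possible limits of the upper tail. The last assertion of the lemma is needed only in Section \ref{sec:opt}.

\begin{lem}[Subsequential limits]\label{lem:lim}
Every sequence of parameters with $\sigma\to\infty$ has a subsequence along which $\eps$ converges and $\PP(Z\le s)\to D(s)$ for all $s>0$. Here $D$ is continuous, $D<1$ and $D(+\infty)=1$. If $\lim\eps=0$, then $D=F$. If $\lim\eps>0$, then $D$ is not of the form $F(\rho s+\mu)$ with $\rho>0$.
\end{lem}

\begin{proof}
\noindent{\bf Convergence.}
List the numbers $\beta_i/\sigma$, and separately the numbers $\beta_j^\star/\sigma$, by decreasing modulus, padding with zeros. Pass to a subsequence along which every entry converges, and call the nonzero limits $\omega_l$. Then $\eps\to\max|\omega_l|$, or $\eps\to0$ if there is none. An entry with $|\beta|\to\infty$ has $\nu$-mass equivalent to $|\beta/\sigma|^3$. So the law of $\beta/\sigma$ under $\nu$ converges to the probability measure $\nu_\infty$ that gives mass $|\omega_l|^3$ to each $\omega_l$ and the remaining mass $\gamma$ to $0$.

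By \eqref{eq:S}, $\pm S(\pm U)\to T_\pm(U)$ locally uniformly outside $\{U\in\R:|U|\ge1/3\}$, where
$$
T_\pm(0)=0,\qquad T_\pm'(U)=U^2\int\frac{\nu_\infty(d\omega)}{1\mp\omega U}.
$$
Each $\omega_l$ contributes to $T'_\pm$ a residue at $\pm1/\omega_l$, equal to $-1$ if this point is positive and $+1$ otherwise. Hence $e^{T_\pm}$ is meromorphic, and its poles are the positive numbers among the $\pm1/\omega_l$.

Take $s>0$ and $k=\lfloor\Phi+s\sigma\rfloor$. Replace the part $X\le1/10$ of $\Gamma_\pm$ by its chord. By Lemma \ref{lem:loops} and \eqref{eq:mod}, the part $X\ge t\ge1$ contributes at most $Ce^{-ct}$ to the trace norm of $H_\pm$ once $\sigma$ is large. On the part $X\le t$, the contours and the integrands converge. Thus $H_\pm$ converges in trace norm to the operator with kernel $f_\pm(s+t+t')$, where
$$
f_\pm(s)=\frac1{2\pi\ii}\int e^{T_\pm(U)-sU}dU\in\R .
$$
The contour follows the rays $|\arg U|=\pi/4$, joined by a vertical segment at $\re U=1/10$. On it, $|e^{T_\pm}|\le Ce^{-c|U|}$. Lemma \ref{lem:det} now gives a continuous limit $D$. If there is no $\omega_l$, then $f_\pm=\Ai$ and $D=F$.

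\medskip\noindent{\bf Behaviour of $f_\pm$ at $+\infty$.}
Let $(T,f)$ be one of the two pairs. Suppose first that $e^T$ has a pole, and let $r_0$ be the smallest one, of order $d+1$. Move the vertical segment just past $r_0$. Since $e^T>0$ on $(0,r_0)$, the residue gives
\begin{equation}\label{eq:pole}
f(s)\sim c_0s^de^{-r_0s}\ \text{ for some }c_0>0,\qquad f',f''=O(f).
\end{equation}

Suppose now that $e^T$ has no pole. Then $T'(U)=U^2\int(1+|\omega|U)^{-1}d\nu_\infty$ and
\begin{equation}\label{eq:T3}
T'''(U)=2\int(1+|\omega|U)^{-3}\,\nu_\infty(d\omega).
\end{equation}
So $T''$ is positive, increasing and concave on $(0,\infty)$. For $U=r+\ii Y$ with $r,Y>0$ we get $|T'''(U)|\le T'''(r)\le T''(r)/r$, and
$$
\im T'(U)=Y\int\frac{2r+|\omega||U|^2}{1+|\omega|(2r+|\omega||U|^2)}\,\nu_\infty(d\omega)\ge Y\,T''(r).
$$
Therefore $Y\mapsto|e^{T(r+\ii Y)}|\,e^{T''(r)Y^2/2}$ is non-increasing for $Y\ge0$. This lets us move the contour to any line $\re U=r>0$, which defines $f$ on all of $\R$. By the resulting bound and Fourier inversion,
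\begin{equation}\label{eq:Lap}
|f(s)|\le C_re^{-rs},\qquad\int_\R f(s)e^{rs}ds=e^{T(r)}\qquad\text{for every }r>0 .
\end{equation}
Take $s=T'(r)$, rescale $Y$ by $\sqrt{T''(r)}$ and let $r\to\infty$. Dominated convergence gives $f(s)\sim e^{T(r)-rs}/\sqrt{2\pi T''(r)}$. So $f(s)>0$ for large $s$ in this case too.

Assume from now on that some $\omega_l$ exists. Exchanging the signs if necessary, we may assume that $f_+$ satisfies \eqref{eq:pole} and that $0<f_-=O(f_+)$ at $+\infty$. For the limiting operators put
$$
\tau(s)=\tr H_+H_-=\int_0^\infty t\,f_+(s+t)f_-(s+t)\,dt .
$$
Their Hilbert--Schmidt norms satisfy $\|H_+\|_2\to0$ and $\|H_-\|_2^2=O(\tau)$. For large $s$ we have $|1-D-\tau|\le\|H_+\|_2^2\|H_-\|_2^2$, so $1-D\sim\tau>0$. As $D$ is non-decreasing, this proves $D<1$ and $D(+\infty)=1$.

\medskip\noindent{\bf The limit is not Tracy--Widom.}
Suppose $D(s)=F(\rho s+\mu)$. By \eqref{eq:TWtail}, $\tau$ decays faster than any exponential, so $T=T_-$ is in the case without poles. Fix a large $s_0$. Insert $f_-=\tau''/f_+$ in \eqref{eq:Lap} and integrate by parts twice on $[s_0,\infty)$. By \eqref{eq:pole}, as $r\to\infty$,
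$$
e^{T(r)}=\big(r^2+O(r)\big)\int_{s_0}^\infty\frac{\tau(s)}{f_+(s)}e^{rs}ds+O(re^{rs_0}).
$$
As $s\to\infty$, the integrand is equivalent to a constant times $s^{-d-3/2}\exp\big((r+r_0)s-\frac43(\rho s+\mu)^{3/2}\big)$. The maximum of this exponent is a cubic polynomial in $r$. It is reached at $s$ of order $r^2$, where the second derivative is of order $1/r$. Laplace's method gives a cubic polynomial $\Pi$ such that
$$
T(r)=\Pi(r)-(2d+\tfrac12)\log r+o(1).
$$
It follows that
$$
T(4r)-3T(3r)+3T(2r)-T(r)=\Pi'''r^3-(2d+\tfrac12)\log\tfrac{32}{27}+o(1).
$$
The left side equals $r^3T'''(r')$ for some $r'\in[r,4r]$. By \eqref{eq:T3}, $T'''$ decreases to $2\gamma$. Hence $\Pi'''=2\gamma$ and the left side is at least $\Pi'''r^3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LLN}]
The bound $\E L\le\Phi$ is in Lemma \ref{lem:mgf}.

\medskip\noindent{\bf Large $\sigma$.}
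It suffices to show that every sequence with $\sigma\to\infty$ has a subsequence along which the stated bounds hold with some constants. Indeed, if no absolute constants worked, we could pick for each $N$ parameters with $\sigma\ge N$ that violate one of the bounds with $C=1/c=N$.

Take the subsequence of Lemma \ref{lem:lim}, and $0<s_1<s_2$ with $D(s_1)<D(s_2)$. Eventually some $k_0=\Phi+O(\sigma)$ has probability at least a constant times $1/\sigma$. By Lemma \ref{lem:lc}, $Z$ has uniformly exponential tails. This gives \eqref{eq:tail} and both upper bounds.

Along a further subsequence, $Z$ converges with all its moments to some $Z_\infty$. This variable is not constant, because $D<1$, so the lower bound on the variance holds. By \eqref{eq:mgf},
$$
t\,\E Z_\infty+\tfrac12t^2\,\E[Z_\infty^2]\le O(t^3)\qquad\text{as }t\downarrow0 .
$$
This forces $\E Z_\infty<0$, which gives the lower bound on $\Phi-\E L$.

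\medskip\noindent{\bf Small $\sigma$, Model 3.}
Let $\sigma<\sigma_0$. Here $h_2=\sum\alpha(1+\alpha)(1+2\alpha)\ge\Phi$, so $0\le\E L\le\Phi\le2\sigma_0^3$. By Markov's inequality, some $k_0\le C$ has probability at least $c$. Lemma \ref{lem:lc} gives \eqref{eq:tail}.

\medskip\noindent{\bf Small $\sigma$, Models 1 and 2.}
Let $\sigma<\sigma_0$ and $N=\lceil27\sigma_0^3\rceil$. Add $N$ columns to the box, and in Model 1 also $N$ rows. This increases $L$ and $\Phi$ by at most $2N$. It is thus enough to choose the new parameters so that the enlarged box has $\tilde\sigma=\sigma_0$.

We first achieve $\tilde\sigma\ge\sigma_0$. In Model 1, rescale so that all $a_i,b_j<1$. For $t>0$, give the new columns the parameter $\frac12\min\{1,1/t\}$ and the new rows the parameter $\frac12\min\{1,t\}$. The value of $z\tilde h'(z)$ at $z=t$ tends to $-2N/9$ as $t\to0$ and to $2N/9$ as $t\to\infty$. So for some $t$ the critical point is $t$ itself, and $\theta=1/(1+t)$ is admissible there. The new sources (if $t\ge1$) or the new sinks (if $t\le1$) have mean $1/3$ and $|\beta|\ge1/6$. Lemma \ref{lem:h} gives $\tilde\sigma^3\ge N/27$.

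In Model 2, give the new columns the parameter $1/(2t)$, with $t\in\mathcal I$. Then $t\tilde h'(t)$ has limits $-\infty$ and $2N/9$ at the two ends of $\mathcal I$. We conclude in the same way, with a small $\theta$.

Now multiply the new parameters by $\varrho\in(0,1]$. The function $\tilde h$ has a unique minimizer in the closure of $\mathcal I$ in $[0,\infty]$. At this point $(z\partial_z)^2\tilde h=2\tilde\sigma^3$, even if the point is $0$ or $\infty$. Hence $\tilde\sigma$ is continuous in $\varrho$. As $\varrho\to0$ we have $\tilde\Phi\to\Phi$. So the minimizer tends to that of $h$, and the new terms of $\tilde h$ tend to $0$ there. These terms dominate their images under $(z\partial_z)^2$, so $\tilde\sigma\to\sigma$. Some $\varrho$ therefore gives $\tilde\sigma=\sigma_0$.
\end{proof}

\section{Corrections to all orders}\label{sec:exp}

For $|U|<1/\eps$, the function $\phi$ is the case $\zeta=1$ of
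\begin{equation}\label{eq:phi}
\phi_\zeta(U)=\exp\Big(\frac{U^3}3-sU+\sum_{j\ge1}\frac{\zeta^j}{\sigma^j}\big(q_jU^{j+3}-sr_jU^{j+1}\big)\Big),
\end{equation}
where $w=\log z=u+\sum r_ju^{j+1}$ and $S/\sigma^3=u^3/3+\sum q_ju^{j+3}$. By \eqref{eq:u} and \eqref{eq:S},
\begin{equation}\label{eq:qr}
\sigma^{-j}|q_j|\le M_j,\qquad\sigma^{-j}|r_j|\le\sigma^{-j}\le M_j .
\end{equation}
Since $S/\sigma^3=w^3/3+\sum\kappa_jw^{j+3}/(j+3)$, the $q_j,r_j$ are rational polynomials in $\theta,\kappa_1,\dots,\kappa_j$.

Fredholm's expansion and the Cauchy--Binet formula give, for any operators of the form \eqref{eq:H},
\begin{equation}\label{eq:series}
\det(I-H_+H_-)=\sum_{N\ge0}\frac{(-1)^N}{N!^2}\int_{\Gamma_+^N\times\Gamma_-^N}\det\Big[\frac1{U_i-U_j'}\Big]^2\prod_{i=1}^N\frac{\phi(U_i)}{\phi(U_i')}\frac{dU_i\,dU_i'}{(2\pi\ii)^2}.
\end{equation}
Put $P_l=\sum_i(U_i^l-U_i'^l)$, so that $P_0=0$. For a polynomial $Q$ in $P_1,P_2,\dots$, let $\langle Q\rangle$ be the series \eqref{eq:series} with $\phi=e^{U^3/3-sU}$ and $\Gamma_\pm=\pm1+\ii\R$, and with $Q$ inserted in the integrand. It converges absolutely. Indeed, the determinant is formed from scalar products of vectors of norm $2^{-1/2}$, so its modulus is at most $2^{-N}$. Differentiating in $s$ gives $\langle P_1^l\rangle=(-1)^lF^{(l)}$. Define $\mathcal E_j(s)$ by the identity of formal series
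\begin{equation}\label{eq:formal}
\sum_{j\ge0}\zeta^j\mathcal E_j=\Big\langle\exp\sum_{j\ge1}\zeta^j(q_jP_{j+3}-sr_jP_{j+1})\Big\rangle,\qquad\text{and set }E_j=\mathcal E_{2j}.
\end{equation}
We compute these terms from identities of Virasoro type, in the spirit of \cite{ASvM}.

\begin{lem}[Form of the corrections]\label{lem:form}
We have $\mathcal E_0=F$ and $\mathcal E_j=0$ for odd $j$. The $E_j$ have the form stated in Theorem \ref{th:exp}.
\end{lem}

\begin{proof}
The substitution $(U_i,U_i')\mapsto(-U_i',-U_i)$ preserves the weight and sends $P_l$ to $(-1)^{l+1}P_l$. So \eqref{eq:formal} is even in $\zeta$.

Call the $2N$ variables $y_i$, with signs $e_i=1$ for the $U$'s and $e_i=-1$ for the $U'$'s. By Cauchy's formula, the squared determinant is $\prod_{i<i'}(y_i-y_{i'})^{2e_ie_{i'}}$. For $j\ge-1$, the integral of $\sum_i\partial_{y_i}(y_i^{j+1}\times\text{integrand})$ vanishes. Also
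$$
(j+1)\sum_iy_i^j+\sum_{i\ne i'}e_ie_{i'}\frac{y_i^{j+1}-y_{i'}^{j+1}}{y_i-y_{i'}}=\sum_{l=0}^jP_lP_{j-l}.
$$
We obtain
\begin{equation}\label{eq:vir}
\Big\langle\Big(P_{j+3}-sP_{j+1}+\sum_{l=0}^jP_lP_{j-l}\Big)Q+\sum_{l\ge1}lP_{l+j}\frac{\partial Q}{\partial P_l}\Big\rangle=0 .
\end{equation}
Give $P_l$ degree $l$. Then \eqref{eq:vir} expresses the bracket of any monomial containing some $P_l$, $l\ge2$, through brackets of nonconstant monomials of lower degree. By induction, the bracket of every nonconstant monomial lies in $\sum_{l\ge1}\Z[s]F^{(l)}$.

Next, $\partial_\theta w=-u^2\partial_uw$. So at fixed $\kappa_1,\kappa_2,\dots$, the $\theta$-derivative of \eqref{eq:formal} is $-\zeta$ times the left side of \eqref{eq:vir}, taken with $j=1$ and $Q$ the exponential in \eqref{eq:formal}. It vanishes, so $E_j$ does not depend on $\theta$.

To compute $E_1$ we may thus take $\theta=1/2$. Then $r_1=0$, $r_2=1/12$, $q_1=\kappa_1/4$ and $q_2=1/12+\kappa_2/5$. From \eqref{eq:vir},
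$$
\langle P_3\rangle=-sF',\qquad\langle P_5\rangle=-s^2F'-F'',\qquad\langle P_2P_4\rangle=4sF',\qquad\langle P_4^2\rangle=8s^2F'+4F''.
$$
Hence $E_1=q_2\langle P_5\rangle-sr_2\langle P_3\rangle+\frac12q_1^2\langle P_4^2\rangle=Bs^2F'-AF''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Implied constants may depend on $J$. By \eqref{eq:qr} and the proof of Lemma \ref{lem:form}, $\sigma^{-2j}E_j=O(e^{-c|s|^{3/2}})$ for $1\le j<J$. When $\eps$ is bounded below, \eqref{eq:exp} thus follows from \eqref{eq:tail} and \eqref{eq:M}. So assume that $\eps$ is small, depending on $J$, and set
$$
R=\eps^{-1/8},\qquad\ell=\tfrac1{10}\log(1/\eps).
$$

\noindent{\bf The range $|s|\le\ell$.}
Replace the part $X\le R$ of $\Gamma_\pm$ by a vertical segment $V_\pm\subset\pm1+\ii\R$ and two horizontal segments. By Lemma \ref{lem:loops}(ii), the horizontal segments lie at $|\im U|=R(1+o(1))$, and $\pm\re U^3/3\le-R^2/2$ on them. The sum over $j$ in \eqref{eq:phi} is $O(\eps R^4)=o(1)$ for $|U|\le2R$ and $0\le\zeta\le1$. On the part $X\ge R$, Lemma \ref{lem:loops}(iii) gives $|\phi^{\pm1}|\le e^{-(R^2/48-\ell)X}$. Hence everything outside $V_\pm$ contributes $O(e^{-cR^2})$ to $H_\pm$ in trace norm.

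Let $K(\zeta)$ be the product of the two operators \eqref{eq:H} built from $\phi_\zeta$ and $V_\pm$. By \eqref{eq:qr} and $M_iM_j\le M_{i+j}\le\eps^jM_i$, we have on $V_\pm$
$$
|\partial_\zeta^i\phi_\zeta^{\pm1}|\le C_iM_i(1+|s|)^i|U|^{4i}e^{-(\im U)^2-s},\qquad i\ge0,\quad 0\le\zeta\le1 .
$$
Therefore
\begin{equation}\label{eq:K}
\|K^{(i)}(\zeta)\|_1\le C_iM_i(1+|s|)^ie^{-2s}.
\end{equation}
Since $M_1\le\eps$ and $e^{2\ell}=\eps^{-1/5}$, all the $K(\zeta)$, and also $H_+H_-$, lie within trace distance $1$ of $K_\Ai$.

If $\|K-K_\Ai\|_1\le2$, then $0\le K_\Ai\le I$ gives
\begin{equation}\label{eq:detbd}
|\det(I-K)|^2\le\exp\big(\|K\|_2^2-2\re\tr K\big)\le Ce^{-\tr K_\Ai}\le Ce^{-cs_-^{3/2}} .
\end{equation}
By Cauchy's estimates, each differential of $K\mapsto\det(I-K)$ has norm $O(e^{-cs_-^{3/2}})$ on the unit ball around $K_\Ai$. Put $\Delta(\zeta)=\det(I-K(\zeta))$. The chain rule and \eqref{eq:K} give
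$$
\sup_{0\le\zeta\le1}|\Delta^{(2J)}(\zeta)|=O(M_{2J}e^{-|s|}),
$$
and Lemma \ref{lem:det} gives $\PP(L\le k)=\Delta(1)+O(e^{-cR^2})$.

The Taylor coefficients of $\phi_\zeta^{\pm1}$ at $\zeta=0$ are polynomials times $e^{\pm(U^3/3-sU)}$. Extending $V_\pm$ to the full lines changes each $K^{(i)}(0)$ by $O(e^{-cR^2})$. Comparing \eqref{eq:series} with \eqref{eq:formal}, we get $\Delta^{(i)}(0)/i!=\sigma^{-i}\mathcal E_i(s)+O(e^{-cR^2})$. By \eqref{eq:M}, $e^{-cR^2}=O(\delta_Je^{-\ell})$. Taylor's formula and Lemma \ref{lem:form} now prove \eqref{eq:exp} in this range.

\medskip\noindent{\bf The range $|s|>\ell$.}
For $s>\ell$, \eqref{eq:mgf} with $t=\sqrt\ell/4$ gives $\PP(Z>s)\le e^{-\sqrt\ell\,s/8}$. On the other side, \eqref{eq:detbd} gives $\PP(Z\le-\ell)\le Ce^{-c\ell^{3/2}}$, while the first range gives $\PP(Z\le0)\ge F(0)/2$. By Lemma \ref{lem:lc}, $k\mapsto\PP(L\le k)$ is log-concave. Hence $\PP(Z\le s)\le e^{-c\sqrt\ell\,|s|}$ for $s<-\ell$. So $\PP(L\le k)-\mathbf 1_{s>0}$, $F-\mathbf 1_{s>0}$ and the terms $\sigma^{-2j}E_j$ are all $O(e^{-c\sqrt\ell\,|s|})$. This is $O(\eps^{2J+3}e^{-|s|})$, and \eqref{eq:exp} follows from \eqref{eq:M}.

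\medskip\noindent{\bf Moments.}
The variable $L'=\lceil\Phi+\sigma\chi\rceil$ satisfies $\PP(L'\le k)=F((k-\Phi)/\sigma)$. As $F'$ is a Schwartz function, the Euler--Maclaurin formula gives $\E L'=\Phi+\sigma\E\chi+\frac12+O(\sigma^{-3})$ and $\Var L'=\sigma^2\Var\chi+O(1)$. Summing \eqref{eq:exp} over $k$ with $J=2$ gives in the same way
$$
\E L-\E L'=-\sigma^{-1}\int E_1+O(\sigma\delta_2),\qquad\int E_1=B\,\E[\chi^2].
$$
With $J=1$, summation by parts shows that the first two moments of $Z$ and of $(L'-\Phi)/\sigma$ differ by $O(\delta_1)$. This proves \eqref{eq:mean}.
\end{proof}

\subsection*{The square box and Ulam's problem}
In Model 1 with $n=m$ and constant density $p$, we have $\sigma^3=n\sqrt p(1-\sqrt p)/(1+\sqrt p)^3$, and \eqref{eq:mean} becomes
$$
\E L=\frac{2n\sqrt p}{1+\sqrt p}+\sigma\,\E\chi+\frac12+\frac{1-10\sqrt p+p}{60(1+\sqrt p)^2}\,\frac{\E[\chi^2]}\sigma+O(\sigma^{-3}).
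$$
This is uniform over all $(n,p)$ with $\sigma\ge1$. We may therefore take $p=r/n^2$ with $r>1$ and let $n\to\infty$. The longest increasing path through a Poisson process of intensity $r$ in the unit square thus has mean
$$
2\sqrt r+r^{1/6}\,\E\chi+\tfrac12+\tfrac1{60}r^{-1/6}\,\E[\chi^2]+O(r^{-1/2}).
$$
In this limit $E_1=-\frac1{10}F''-\frac1{60}s^2F'$, which is the correction found by Baik and Jenkins \cite{BJ}.

\section{Optimality of the Lyapunov ratio}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{th:opt}]
The upper bound is Theorem \ref{th:exp} with $J=1$.

\medskip\noindent{\bf The first correction never degenerates.}
We have $A+B=\frac1{12}+\frac18\kappa_1^2$ and $2A+B=\frac16+\frac15\kappa_2$. Comparing the coefficients of $u^4$ in \eqref{eq:h} gives $\int\beta^2d\nu=\kappa_2+3r_1\kappa_1+r_1^2+2r_2$. With \eqref{eq:M} we obtain
\begin{equation}\label{eq:AB}
\sigma^2\delta_1\le C\Big(1+\int\beta^2d\nu\Big)\le C(1+\kappa_1^2+|\kappa_2|)\le C(|A|+|B|).
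\end{equation}

\noindent{\bf Lower bound.}
Suppose that it fails for every $c$ and $\sigma_0$. Then there are parameters with $\sigma\to\infty$, and numbers $\rho>0$, $\mu$, such that
$$
\PP(Z\le s)-F(\rho s+\mu)=o(\delta_1)
$$
uniformly over $s$ in the lattice $(\Z-\Phi)/\sigma$. Recall that $\delta_1\le2$. Pass to the subsequence of Lemma \ref{lem:lim}. By monotonicity, the convergence to $D$ is locally uniform. Using two points with $0<D(s_1)<D(s_2)<1$, we see that $(\rho,\mu)$ has a limit $(\rho_\infty,\mu_\infty)$ with $\rho_\infty>0$, and that $D(s)=F(\rho_\infty s+\mu_\infty)$. Lemma \ref{lem:lim} forces $\eps\to0$ and $D=F$. Hence $(\rho,\mu)\to(1,0)$, and $\delta_2=o(\delta_1)$ by \eqref{eq:M}.

Theorem \ref{th:exp} with $J=2$ and Taylor's formula now give, uniformly over the lattice points of $[0,1]$,
$$
\big(\mu+(\rho-1)s-\sigma^{-2}Bs^2\big)F'+\sigma^{-2}AF''=o\big(\delta_1+|\mu|+|\rho-1|\big).
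$$
The functions $F',sF',s^2F',F''$ are linearly independent on $[0,1]$. Otherwise, by analyticity, $F'$ would be the exponential of a polynomial, contrary to \eqref{eq:TWtail}. The mesh of the lattice tends to $0$. So the largest modulus of the left side is eventually at least $c\big(|\mu|+|\rho-1|+\sigma^{-2}(|A|+|B|)\big)$. This contradicts \eqref{eq:AB}.

\medskip\noindent{\bf The criterion.}
If $\delta_1\to0$, then $\sigma\to\infty$, and $Z$ converges in law to $\chi$ by Theorem \ref{th:exp}. Conversely, suppose that an increasing affine image of $L$ converges to $\chi$. Since $F$ is continuous, the distribution functions converge uniformly and the largest atom of $L$ tends to $0$. By \eqref{eq:tail}, this implies $\sigma\to\infty$. The lower bound then gives $\delta_1\to0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ASvM} M. Adler, T. Shiota, P. van Moerbeke. Random matrices, vertex operators and the Virasoro algebra. \emph{Phys. Lett. A} 208 (1995).
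\bibitem{BBP} J. Baik, G. Ben Arous, S. P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33 (2005).
\bibitem{BBD} J. Baik, R. Buckingham, J. DiFranco. Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function. \emph{Comm. Math. Phys.} 280 (2008).
\bibitem{BJ} J. Baik, R. Jenkins. Limiting distribution of maximal crossing and nesting of Poissonized random matchings. \emph{Ann. Probab.} 41 (2013).
\bibitem{BEGG} A.-L. Basdevant, N. Enriquez, L. Gerin, J.-B. Gou\'er\'e. Discrete Hammersley's lines with sources and sinks. \emph{ALEA} 13 (2016); arXiv:1503.00507.
\bibitem{BKM} J. Baslingker, M. Krishnapur, M. Madiman. Log-concavity in one-dimensional Coulomb gases and related ensembles. arXiv:2412.15116.
\bibitem{BNS} D. Betea, A. Nazarov, T. Scrimshaw. Limit shapes for skew Howe duality. arXiv:2211.13728.
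\bibitem{Bo1} F. Bornemann. Asymptotic expansions relating to the distribution of the length of longest increasing subsequences. arXiv:2301.02022.
\bibitem{Bo2} F. Bornemann. Tracy--Widom calculus, noncommutative algebra, and Edgeworth expansions for unitary ensembles. arXiv:2612.24577.
\bibitem{BO} A. Borodin, A. Okounkov. A Fredholm determinant formula for Toeplitz determinants. \emph{Integral Equations Operator Theory} 37 (2000).
\bibitem{BP} A. Borodin, S. P\'ech\'e. Airy kernel with two sets of parameters in directed percolation and random matrix theory. \emph{J. Stat. Phys.} 132 (2008).
\bibitem{BJS} S.-S. Byun, Y.-G. Jung, N. Simm. Inhomogeneous geometric last passage percolation and the $q$-deformed Jacobi unitary ensemble. arXiv:2610.38646.
\bibitem{DNV} D. Dauvergne, M. Nica, B. Vir\'ag. Uniform convergence to the Airy line ensemble. arXiv:1907.10160.
\bibitem{Di} E. Dimitrov. Airy wanderer line ensembles. arXiv:2408.08445.
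\bibitem{Em} E. Emrah. Limit shape and fluctuations for exactly solvable inhomogeneous corner growth models. arXiv:1612.08521.
\bibitem{EJS1} E. Emrah, C. Janjigian, T. Sepp\"al\"ainen. Flats, spikes and crevices: the evolving shape of the inhomogeneous corner growth model. arXiv:1908.09319.
\bibitem{EJS2} E. Emrah, C. Janjigian, T. Sepp\"al\"ainen. Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. arXiv:2105.09402.
\bibitem{FF} P. L. Ferrari, R. Frings. Finite time corrections in KPZ growth models. arXiv:1104.2129.
\bibitem{GTW1} J. Gravner, C. A. Tracy, H. Widom. Limit theorems for height fluctuations in a class of discrete space and time growth models. \emph{J. Stat. Phys.} 102 (2001).
\bibitem{GTW2} J. Gravner, C. A. Tracy, H. Widom. A growth model in a random environment. \emph{Ann. Probab.} 30 (2002).
\bibitem{HKS} D. Halikias, B. Klartag, B. Slomka. Discrete variants of Brunn--Minkowski type inequalities. \emph{Ann. Fac. Sci. Toulouse Math.} 30 (2021).
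\bibitem{Jo1} K. Johansson. Shape fluctuations and random matrices. \emph{Comm. Math. Phys.} 209 (2000).
\bibitem{Jo2} K. Johansson. Discrete orthogonal polynomial ensembles and the Plancherel measure. \emph{Ann. of Math.} 153 (2001).
\bibitem{LPP} T. Lam, A. Postnikov, P. Pylyavskyy. Schur positivity and Schur log-concavity. \emph{Amer. J. Math.} 129 (2007).
\bibitem{LMZ} J. Liu, Q. Mao, L. Zhang. Edgeworth expansions of extreme eigenvalue distributions for random unitary ensembles. arXiv:2609.39169.
\bibitem{Ok} A. Okounkov. Infinite wedge and random partitions. \emph{Selecta Math.} 7 (2001).
\bibitem{PS} V. B. Priezzhev, G. M. Sch\"utz. Exact solution of the Bernoulli matching model of sequence alignment. \emph{J. Stat. Mech.} (2008).
\bibitem{Rah} M. Rahman. The transition between order to disorder in the Sepp\"al\"ainen--Johansson model. arXiv:2610.22557.
\bibitem{Rai} E. M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082.
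\bibitem{RSSV} L. T. Rolla, V. Sidoravicius, D. Surgailis, M. E. Vares. The discrete and continuum broken line process. \emph{Markov Process. Related Fields} 16 (2010).
\bibitem{Se1} T. Sepp\"al\"ainen. Increasing sequences of independent points on the planar lattice. \emph{Ann. Appl. Probab.} 7 (1997).
\bibitem{Se2} T. Sepp\"al\"ainen. Exact limiting shape for a simplified model of first-passage percolation on the plane. \emph{Ann. Probab.} 26 (1998).
\bibitem{St} R. P. Stanley. \emph{Enumerative Combinatorics}, Vol. 2. Cambridge University Press, 1999.
\bibitem{TW} C. A. Tracy, H. Widom. Level-spacing distributions and the Airy kernel. \emph{Comm. Math. Phys.} 159 (1994).
\end{thebibliography}

\end{document}
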